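\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\partial}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\sT}{\mathsf{T}}

\begin{document}

\title[The cellular DGA computes LCH]{A short proof that the cellular DGA computes Legendrian contact homology for surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rutherford and Sullivan associate a cellular DGA to a generic closed Legendrian surface in a $1$-jet space, and prove that it is stable tame isomorphic to the Legendrian contact homology DGA over $\Z/2$. We give a short proof, swallowtails included. Rescaling the front by the exponential of one Morse function produces a Legendrian whose Reeb chords are exactly the cellular generators. We count only flow trees with at most one branch point. The rest of the differential, including the swallowtail matrices, is then forced by degrees and by $\dd^2=0$, up to a tame change of variables.
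\end{abstract}

\maketitle

{\small\tableofcontents}

\section{Introduction}

Legendrian contact homology (LCH) assigns to a closed Legendrian $L$ in a $1$-jet space a differential graded algebra (DGA) generated by the Reeb chords of $L$. Its differential counts holomorphic disks, and its stable tame isomorphism type is a Legendrian isotopy invariant \cite{Ch,EES}. For knots the count is combinatorial. For surfaces, Ekholm \cite{E} replaced the disks by gradient flow trees, but these are still hard to list.

Rutherford and Sullivan \cite{RS1} defined a combinatorial model for surfaces, the cellular DGA. It is built from a polygonal decomposition of the base, with a matrix of generators for each cell. The purpose of this article is to reprove their main theorem, \cite[Theorem 1.1]{RS1}.

\begin{theorem}[Rutherford--Sullivan]\label{thm:main}
Let $S$ be a surface and $L\subset J^1S$ a closed Legendrian surface with generic front and base projections. For every compatible polygonal decomposition and all auxiliary choices, the cellular DGA of $L$ is stable tame isomorphic to the LCH DGA of $L$ over $\Z/2$. Consequently its stable tame isomorphism type is independent of the decomposition and the choices, and is a Legendrian isotopy invariant.
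\end{theorem}

The original proof has two stages. Independence of the decomposition is proved algebraically in \cite{RS1}. The comparison with LCH occupies the sequel \cite{RS2}. There the base is cut into squares of fourteen types, and an explicit coordinate model of the Legendrian is built over them. The flow trees are enumerated modulo an ideal of extra generators, with a separate construction and enumeration at swallowtails. This is the only proof we know of, and later work such as \cite{RS3,RS4} relies on it.

Our proof replaces the enumeration by a uniqueness argument. We subdivide until each triangle has a most singular vertex $v$, and multiply the $z$-coordinate by $\exp(\lambda g)$, where $g$ has one critical point for each simplex. The Reeb chords over a closed simplex then generate a sub-DGA. Counting ordinary gradient lines shows that this is a stabilization of the sub-DGA at $v$. All generators at $v$ have degree $-1$ in a local integer grading, and this leaves essentially one possibility for the remaining terms of the differential. In particular, we never count a tree that enters a swallowtail region near its tip. Independence of the decomposition and of the swallowtail labels follows at the end, with no common refinement argument.

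We use two substantial results, both of which also underlie \cite{RS2}: the invariance of LCH \cite{EES} and Ekholm's theorem (Theorem \ref{thm:Ek} below). From \cite{RS1,RS2} we take definitions and conventions, but no results.

Several of the ideas are borrowed. Pinching the front to obtain chords over each cell and to confine the trees is the strategy of \cite{RS2}; it descends from \cite{F,Si,HS}. The subdivision moves are those of \cite{RS1}. The mapping cylinder form of the differential appears in \cite{EK}, the contraction in Lemma \ref{lem:exp} is Chekanov's \cite{Ch}, and Lemma \ref{lem:solve} is an argument of acyclic models type \cite{EM}. Our bookkeeping by components is a local form of Mishachev's link grading \cite{Mi}. Liu \cite{Liu} also uses a fine stratification to concentrate morphisms in one degree, in order to compare a contact Fukaya category with sheaves up to Morita equivalence.

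Section \ref{sec:back} contains background and two algebraic lemmas. Section \ref{sec:def} recalls the cellular DGA, and Section \ref{sec:sub} shows that it may be computed from a barycentric subdivision. Section \ref{sec:geom} constructs the rescaled Legendrian and makes the few counts we need. Section \ref{sec:id} identifies the two differentials.

\section{Background}\label{sec:back}

\subsection{Differential graded algebras}

Our DGAs are free unital $\Z/2$-algebras on finitely many specified homogeneous generators. An {\bf elementary automorphism} adds to one generator an element of the same degree that does not involve it. A {\bf tame isomorphism} is a DGA isomorphism composed of elementary automorphisms and a bijection of generators. A {\bf stabilization} adjoins generators $x,y$ with $\dd y=x$. Two DGAs are {\bf stable tame isomorphic}, or {\bf equivalent}, if they have tame isomorphic iterated stabilizations.

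By a {\bf change of variables} we mean adding to each generator a polynomial of the same degree in the generators that precede it in some partial order. This is a composition of elementary automorphisms.

Call an inclusion of DGAs $\B\subset\B'$ an {\bf expansion} if $\B'$ is obtained by adjoining generators $x_\alpha,y_\alpha$, indexed by a finite poset, with
\[
\dd y_\alpha\in x_\alpha+\B^{<\alpha}.
\]
Here $\B^{<\alpha}$ is generated by $\B$ and the $x_\beta,y_\beta$ with $\beta<\alpha$.

\begin{lemma}\label{lem:exp}
An expansion $\B'$ is equivalent to $\B$, and each $\B^{<\alpha}$ is a sub-DGA. There is a DGA retraction $\rho:\B'\to\B$ that kills every $y_\alpha$. There is also a linear map $h$, preserving every $\B^{<\alpha}$, with $\dd h+h\dd=\mathrm{id}+\rho$.
\end{lemma}

\begin{proof}
Replacing $x_\alpha$ by $\dd y_\alpha$ is a change of variables. It preserves the $\B^{<\alpha}$ and exhibits $\B'$ as an iterated stabilization. Let $\rho$ kill all $y_\alpha$ and $\dd y_\alpha$. For words $W$ in $\B$ and $W'$ in $\B'$, put $h(W)=0$, $h(Wy_\alpha W')=0$ and $h(W(\dd y_\alpha)W')=Wy_\alpha W'$. The identity follows from the Leibniz rule on each of these three kinds of word.
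\end{proof}

\subsection{Matrices}

Consider matrices over a DGA with rows and columns indexed by a finite poset $(P,\prec)$, and write $E_{pq}$ for the matrix units. A matrix is {\bf triangular} if its $(p,q)$ entry vanishes unless $p\prec q$. It is {\bf unipotent} if it is $I$ plus a triangular matrix. Pairs $p\prec q$ are ordered by nesting: $(i,j)\le(p,q)$ if $p\preceq i\prec j\preceq q$.

A {\bf complex} is a triangular matrix $M$ with $\dd M=M^2$. Given two complexes, the notation $X:M_0\to M_1$ indicates that we set
\[
DX=\dd X+M_1X+XM_0 .
\]
Then $D^2X=\dd^2X$, and $D$ obeys the Leibniz rule for compositions. Call $X$ {\bf closed} if $DX=0$. Compositions and inverses of closed matrices are closed.

\begin{lemma}\label{lem:solve}
Let $\B_0\subset\dots\subset\B_n$ be expansions, with composite retraction $\rho:\B_n\to\B_0$. Suppose that the last one adjoins generators $x_{pq},y_{pq}$ indexed by the pairs $p\prec q$, and let $\B^{<pq}$ refer to it. Let $M_0,M_1$ be complexes whose $(p,q)$ entries involve these generators only with indices $\le(p,q)$. Let $Z:M_0\to M_1$ be closed and triangular, with
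\[
\rho(Z)=0,\qquad Z_{pq}\in x_{pq}+\B^{<pq}.
\]
Then $Z=DX$ for a triangular matrix $X$ with $X_{pq}\in y_{pq}+\B^{<pq}$.
\end{lemma}

\begin{proof}
We construct $X_{pq}\in\ker\rho$ by induction on $(p,q)$. The equation to be solved is
\[
\dd X_{pq}=W,\qquad W=(Z+M_1X+XM_0)_{pq},
\]
and $W$ involves only entries of $X$ already constructed. Substituting their differentials gives $\dd W=(DZ)_{pq}=0$. Hence $W+\dd y_{pq}$ is a cycle in $\B^{<pq}\cap\ker\rho$. By Lemma \ref{lem:exp}, applied $n$ times, it equals $\dd U$ for some $U\in\B^{<pq}$. Take $X_{pq}=y_{pq}+U+\rho(U)$.
\end{proof}

\subsection{Legendrian surfaces}

Write $(x,y,z)$ for points of $J^1S=T^*S\times\R$ and $\pi:L\to S$ for the base projection. A generic front has crossing arcs and cusp edges. Their base projections, called {\bf crossing arcs} and {\bf cusp arcs}, make up the singular set $\Sigma\subset S$. It is a smooth curve except at finitely many points of the following kinds.
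\begin{itemize}
\item Two smooth arcs, coming from different heights, cross transversally.
\item Three crossing arcs meet pairwise transversally under a triple point.
\item A sheet cuts a cusp edge. Two crossing arcs terminate on the cusp arc, with a common tangent transverse to it.
\item Under a swallowtail, two cusp arcs and a crossing arc terminate with a common tangent. The thin region between the cusp arcs is the {\bf swallowtail region}; the crossing arc divides it into two halves.
\end{itemize}

A {\bf Maslov potential} $\mu$ is locally constant off the cusp edges, and is greater by $1$ on the upper sheet of each cusp edge than on the lower. Fix one on $L$, with values modulo the Maslov number. It grades both DGAs in Theorem \ref{thm:main}.

\subsection{Flow trees}

A {\bf pair} consists of points $\xi,\xi'\in L$ over the same point of $S$ with $\Delta z:=z(\xi)-z(\xi')>0$. Put $\Delta y=y(\xi)-y(\xi')$; on smooth sheets $\Delta y=d(\Delta z)$. A {\bf Reeb chord} is a pair with $\Delta y=0$. Its degree is
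\begin{equation}\label{eq:deg}
\mu(\xi)-\mu(\xi')+\operatorname{ind}(\Delta z)-1,
\end{equation}
where $\operatorname{ind}$ is the Morse index. Given a metric on $S$, a {\bf flow line} is a path of pairs whose velocity in $S$ is dual to $-\Delta y$.

A {\bf flow tree} with one positive puncture is a rooted planar tree whose edges, directed away from the root, are flow lines. The root is at a chord $c$. Each leaf is at a chord or at an {\bf end}, where the two points of the pair merge on a cusp edge. The chords at the leaves, in order, form the {\bf word} $c_1\cdots c_n$ of the tree. The paths traced in $L$ by the edges must join into $n+1$ arcs, the {\bf lift} of the tree. These run from the top of $c$ to the top of $c_1$, from the bottom of $c_i$ to the top of $c_{i+1}$, and from the bottom of $c_n$ to the bottom of $c$. If $n=0$, one arc joins the two ends of $c$. As in \cite[Section 2]{RS2}, an edge at a chord may be constant; this accounts for the $2$-valent punctures of \cite{E}.

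The following is \cite[Theorem 1.1]{E} with the description of rigid trees and the dimension formula in \cite[Section 3]{E}. See \cite[Section 2.2]{DR} for a summary in terms of directed trees.

\begin{theorem}[Ekholm]\label{thm:Ek}
After an arbitrarily small smooth perturbation of a closed Legendrian surface $L\subset J^1S$ and of the metric, the following hold.
\begin{enumerate}
\item There are finitely many flow trees of formal dimension $0$, called {\bf rigid}. Let $\dd c$ be the sum of the words of the rigid trees rooted at $c$. This defines a DGA equivalent to the LCH DGA of $L$ over $\Z/2$.
\item Each interior vertex of a rigid tree is a $Y_0$-vertex, a $Y_1$-vertex or a switch. At a $Y_0$-vertex a pair $(\xi,\xi')$ splits into $(\xi,\xi'')$ and $(\xi'',\xi')$. At the other two kinds, the lift passes through both a cusp point and a smooth point over the vertex.
\item If the lift lies in a part of $L$ with a $\Z$-valued Maslov potential, the formal dimension is $|c|-\sum|c_i|-1$, with degrees computed from that potential by \eqref{eq:deg}.
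\end{enumerate}
\end{theorem}

\section{The cellular DGA}\label{sec:def}

We recall the definition from \cite[Section 3]{RS1}. Indexing matrices by sheets avoids choosing total orders.

\subsection{Generators}

A {\bf compatible polygonal decomposition} $\E$ is a cell decomposition whose $2$-cells are attached as polygons and whose $1$-skeleton contains $\Sigma$. Only the finitely many cells in $\pi(L)$ matter, and we discard the others. A $1$-cell is called a {\bf crossing}, {\bf cusp} or {\bf regular} $1$-cell according as it lies in a crossing arc, in a cusp arc, or in neither.

Let $L(\sigma)$ be the set of {\bf sheets} over an open cell $\sigma$, that is, the components of $\pi^{-1}(\sigma)$ not contained in a cusp edge. A swallowtail point counts as a sheet. Write $f_p$ for the height of the sheet $p$, and $p\prec q$ if $f_p>f_q$. The algebra $\A(\E)$ has a generator $\sigma_{pq}$ for each $p\prec q$ in $L(\sigma)$, of degree
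\[
|\sigma_{pq}|=\mu(p)-\mu(q)+\dim\sigma-1 .
\]
For a vertex $v$, a $1$-cell $e$ and a $2$-cell $\sigma$, the generators form triangular matrices $A_v=(a^v_{pq})$, $B_e=(b^e_{pq})$ and $C_\sigma$. Put $Y_e=I+B_e$.

\subsection{The differential}

Consider an occurrence of a cell $\tau$ in the boundary of $\sigma$, for now away from swallowtails. Each sheet over $\tau$ continues to a sheet over $\sigma$. The other sheets over $\sigma$ form {\bf cusp pairs} $p\prec q$, which merge over $\tau$. To regard $A_v$ as a matrix on $L(\sigma)$, extend it by zero and add $E_{pq}$ for each cusp pair. This is the {\bf boundary matrix} of $v$ in $\sigma$. To regard $Y_e$ as a matrix on $L(\sigma)$, extend it by the identity.

Orient each $1$-cell $e$, and let $A_-,A_+$ be the boundary matrices at its start and finish. In the polygon of each $2$-cell choose an initial and a terminal corner, with boundary matrices $A_0,A_1$. They divide the boundary into paths $\gamma_+,\gamma_-$ from the first to the second; if the corners coincide, one path is constant. Let $Y_\gamma$ be the composite of the matrices $Y_e^{\pm1}$ along $\gamma$, with signs given by the orientations. The differential is defined by
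\begin{align}
\dd A_v&=A_v^2,\label{eq:A}\\
DY_e&=0 &&\text{for } Y_e:A_-\to A_+,\label{eq:B}\\
DC_\sigma&=Y_{\gamma_+}+Y_{\gamma_-} &&\text{for } C_\sigma:A_0\to A_1.\label{eq:C}
\end{align}

\subsection{Swallowtail points}\label{ssec:sw}

Let $v$ lie under an upward swallowtail point $*\in L(v)$. Over either half of the swallowtail region three sheets $k\prec l\prec m$ converge to $*$. The sheets $k,l$ merge along the cusp arc bounding that half, and $m$ continues outside the region. The names $l$ and $m$ are exchanged across the crossing arc. In each half, let $\widehat A$ be the boundary matrix obtained by continuing $*$ as $m$ and treating $(k,l)$ as a cusp pair. Label the halves $\sS$ and $\sT$, and define on them respectively
\[
\sS=I+E_{lm}+\sum_{i\prec k}a_{i*}E_{ik},\qquad \sT=I+E_{lm}.
\]
Both are involutions. Let $A^\times=\sT\widehat A\sT$, formed on the $\sT$ half. (Listing the sheets by height on either half turns $A^\times$ into $A_S$ or $A_T$ of \cite{RS1}.)

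The boundary matrix of $v$ is $A_v$ in cells outside the swallowtail region and in the two cusp $1$-cells. It is $A^\times$ in the crossing $1$-cell, and $\widehat A$ in the other cells inside the region. Finally, each of the two polygon corners next to the crossing arc is cut off by an extra side, which carries $\sS$ or $\sT:A^\times\to\widehat A$. The end of this side that meets the crossing $1$-cell has the matrix $A^\times$.

For a downward swallowtail, reverse the order of the sheets, transpose the matrices and reverse all words. This reverses the direction of closed matrices, which is immaterial for involutions.

\begin{lemma}
The differential satisfies $\dd^2=0$, and every side of a polygon carries a closed matrix.
\end{lemma}

\begin{proof}
Boundary matrices are complexes, being direct sums of complexes or constant conjugates of such sums. Extension by the identity keeps $Y_e$ closed, and $\sT$ is closed by the definition of $A^\times$. In the names of the $\sS$ half, $A^\times$ has the $a_{i*}$ in column $l$, the $a_{*j}$ in both rows $l$ and $m$, and $1$ at $(k,l)$ and $(k,m)$. With $N=\sS+I$ we find
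\[
\widehat AN=\dd\sS+E_{km},\qquad
NA^\times=\sum_i a_{i*}(E_{il}+E_{im})+\sum_j a_{*j}E_{lj}=\widehat A+A^\times+E_{km}.
\]
Thus $D\sS=0$. Now $\dd^2A_v=2A_v^3=0$, and $\dd^2=D^2$ vanishes on $Y_e$ and $C_\sigma$.
\end{proof}

\section{Subdivision}\label{sec:sub}

\begin{proposition}\label{prop:sub}
Up to equivalence, $\A(\E)$ is unchanged by reorienting $1$-cells, by moving initial and terminal corners, and by barycentric subdivision with the same swallowtail labels.
\end{proposition}

\begin{proof}
Reorienting $e$ is the change of variables $Y_e\mapsto Y_e^{-1}$. Moving the terminal or initial corner of a polygon across a side with matrix $Y$ is the change of variables $C\mapsto Y^{\pm1}C$ or $C\mapsto CY^{\pm1}$.

Suppose a new vertex with matrix $A$ divides a $1$-cell into $Y_1:A_-\to A$ and $Y_2:A\to A_+$. Replace $Y_2$ by $Y=Y_2Y_1$. The adjacent $2$-cells involve only this product, so the old DGA is now a sub-DGA. The equation $DY_1=0$ shows that adjoining $A$ and $B_1$ is an expansion.

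Suppose a new $1$-cell with matrix $Y=I+B$ joins two corners of a polygon. At a corner that has been cut off, it is attached to the end carrying $\widehat A$. Use these two corners as initial and terminal corners for the polygon and for both pieces. Then $DC_1=Y_{\gamma_+}+Y$ and $DC_2=Y+Y_{\gamma_-}$. Replace $C_1$ by $C=C_1+C_2$. Again the old DGA is a sub-DGA, and adjoining $B$ and $C_2$ is an expansion.

Barycentric subdivision is a sequence of these two moves. First divide every $1$-cell. Then, in each polygon, join two corners, divide the new $1$-cell, and join its midpoint to the other corners.
\end{proof}

Let $\K$ be the second barycentric subdivision of $\E$. It is a simplicial complex. Each triangle has vertices $v,u,w$ of {\bf types} $0,1,2$, which are the barycenters of cells of those dimensions in the first subdivision. The set $\Sigma$ is a union of edges $vu$, and its non-smooth points have type $0$.

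The {\bf apex} of a simplex $\sigma$ is its vertex of lowest type. If $\dim\sigma>0$, its {\bf free face} $\sigma'$ is the other vertex when $\sigma$ is an edge, and is $vw$ when $\sigma=vuw$. In both cases $L(\sigma')=L(\sigma)$ as posets.

\section{The rescaled Legendrian}\label{sec:geom}

\subsection{A Morse function}

We thicken each simplex $\sigma$ of $\K$ to a handle $H_\sigma$, and define a function $g_0$ handle by handle.

\subsubsection{$0$-handles}
Let $H_v=\{|x|\le1\}$ in coordinates centered at $v$, and let $g_0=|x|^2$ near $H_v$. Choose the coordinates as follows.
\begin{itemize}
\item A smooth cusp arc through $v$ is $\{x_1=0\}$, with its cusp sheets over $x_1>0$. A second smooth arc crossing it is $\{x_2=0\}$, with its cusp sheets, if any, over $x_2>0$.
\item Arcs that terminate at $v$ are tangent there to the positive $x_1$-axis.
\end{itemize}
Take the disk so small that $L$ has its local form over it and strict inequalities between heights over $v$ persist. Then $|x|$ has nonzero derivative along each arc away from $v$, and terminating arcs are graphs of small slope.

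Regular $1$-cells can be moved by an isotopy without changing $\A(\K)$. So we may assume that each $1$-cell meets only the disks at its ends, and crosses their boundaries once, transversally. At a swallowtail we also arrange that no $1$-cell crosses $\dd H_v$ on the $x_2$-axis, and that one regular $1$-cell $e_v$ runs along the negative $x_1$-axis.

\subsubsection{$1$-handles}
Along the rest of a $1$-cell $e$ take coordinates $(s,t)$ with $e=\{t=0\}$, where $s$ runs from $-1$ at the apex disk to $1$ at the other disk. Near the two disks, define $s$ by $|x|^2=2-s^2+t^2$. If $e$ is a cusp $1$-cell, let its cusp sheets lie over $t>0$.

If $e$ is a crossing $1$-cell, let $f,f'$ be the heights of the crossing sheets. Fix $\kappa>0$ larger than $|\dd_s\log(f_p-f_q)|$ at the midpoint of $e$, for all $p\prec q$ in $L(e)$. These are derivatives along $e$, so they do not depend on $t$. Near $s=0$ choose
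\begin{equation}\label{eq:t}
t=\exp(3\kappa s)\,(f-f').
\end{equation}

For small $\delta$, put $H_e=\{|t|\le\delta,\ s^2\le1+t^2\}$, and $g_0=2-s^2+t^2$ near $H_e$. The boundary of $H_e$ consists of two {\bf sides} $|t|=\delta$ and two {\bf feet} on the disks.

\subsubsection{$2$-handles}
What remains of a triangle $\sigma$ is a hexagon $H_\sigma$. The function $g_0$ increases into it along its whole boundary, so it extends over $H_\sigma$ with a single critical point, a nondegenerate maximum.

\subsubsection{The metric and a perturbation}
Use the metric $ds^2+dt^2$ near each $H_e$, and the Euclidean metric on each $H_v$ away from the feet. Define a function $g_1$ on the same sets. Near $H_e$ it is $t$ for a cusp $1$-cell, and $0$ otherwise. On $H_v$ it is $0$ if $v$ is on no cusp arc, $x_1+x_2$ if two smooth cusp arcs cross at $v$, and $x_1$ otherwise. Patch both the metric and $g_1$ by a partition of unity near the feet, and extend everything smoothly to $S$. Set $g=g_0+\varepsilon g_1$.

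\begin{lemma}\label{lem:g}
For small $\varepsilon>0$ the following hold.
\begin{enumerate}
\item Each $H_\sigma$ contains exactly one critical point $o_\sigma$ of $g$. It is nondegenerate of index $\dim\sigma$ and lies on no cusp arc. The points of $L$ over it, ordered by height, form the poset $L(\sigma)$.
\item Suppose $dg(x)\ne0$ annihilates the tangent line at $x$ to an arc of $\Sigma$, endpoints included. Then the arc is a cusp arc passing smoothly through $x$, and $g$ increases toward its cusp sheets.
\end{enumerate}
\end{lemma}

\begin{proof}
The point $o_v$ is $(0,0)$, $(-\varepsilon/2,-\varepsilon/2)$ or $(-\varepsilon/2,0)$, and $o_e$ is $(0,0)$ or $(0,-\varepsilon/2)$. So each critical point stays on the crossing arcs that pass smoothly through its cell, and moves to where the cusp sheets are absent. This gives (1).

For (2), $dg_0$ is nonzero along the arcs except at vertices and midpoints, so it suffices to look near those points. Along a terminating arc, $|x|^2+\varepsilon x_1$ has positive derivative, even at $v$. Along a smooth crossing arc, $g$ is critical only at $o_\sigma$. Across a cusp arc $x_1=0$, $x_2=0$ or $t=0$, the derivative of $g$ is $\varepsilon$.
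\end{proof}

\subsection{Reeb chords}

Fix such an $\varepsilon$, small enough that $\nabla g$ crosses the handle boundaries in the same direction as $\nabla g_0$. Let $L_\lambda$ be the image of $L$ under the contact isotopy
\[
(x,y,z)\mapsto\big(x,\ \exp(\lambda g)(y+\lambda z\,dg),\ \exp(\lambda g)\,z\big),\qquad\lambda\ge0 .
\]
It has the same singular set and the same ordered sheets as $L$. We continue to write $\Delta y$, $\Delta z$ and $f_p$ for the quantities on $L$. The chords of $L_\lambda$ are the zeros of
\[
\theta=dg+\frac{\Delta y}{\lambda\,\Delta z},
\]
and its flow lines follow the vector dual to $-\theta$, up to parametrization. On smooth sheets $p\prec q$ we have $\theta=dF_{pq}$, where $F_{pq}=g+\lambda^{-1}\log(f_p-f_q)$.

\begin{lemma}\label{lem:chords}
For large $\lambda$, the chords of $L_\lambda$ correspond to the generators of $\A(\K)$. The chord $\sigma_{pq}$ is a nondegenerate critical point of $F_{pq}$ near $o_\sigma$, of index $\dim\sigma$. In particular, the degrees agree.
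\end{lemma}

\begin{proof}
Near $o_\sigma$ we have $F_{pq}\to g$ in $C^2$, which gives exactly one chord for each $p\prec q$ in $L(\sigma)$. Suppose there are further chords for a sequence $\lambda\to\infty$. Pass to a subsequence converging to points $\xi,\xi'\in L$ over $x$. If $z(\xi)>z(\xi')$, then $dg(x)=0$ and these are the chords already found. So $z(\xi)=z(\xi')$ and $x\in\Sigma$.

Suppose $dg(x)\neq0$. Along the sequence $dg$ is a negative multiple of $\Delta y$, so $dg(x)$ is a negative multiple of $\eta=\lim\Delta y/|\Delta y|$. If $\xi\ne\xi'$, then $y(\xi)\ne y(\xi')$, and $\eta$ is conormal to a crossing arc. If $\xi=\xi'$, this is a cusp or swallowtail point, and $\eta$ is a vertical tangent vector to the Lagrangian projection. It therefore annihilates $d\pi(T_\xi L)$, the tangent line to the cusp arc. At a cusp point $\Delta z$ is a positive smooth multiple of $t^{3/2}$, with $t$ a defining function of the arc, so $\eta$ points toward the cusp sheets. Every case contradicts Lemma \ref{lem:g}(2).

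Otherwise $x=o_\sigma$, and $\xi,\xi'$ lie on two smooth sheets that cross. Near $x$ there is a vector field $X$ with $Xg\ge0$ and $X(\Delta z)=\Delta z$. At a saddle take $t\dd_t$, using \eqref{eq:t}. At a minimum take the radial field in coordinates centered at $x$, one of which is $\Delta z$. Then $\theta(X)\ge1/\lambda$, a contradiction.
\end{proof}

\subsection{Barriers}

\begin{lemma}\label{lem:walls}
For large $\lambda$, the flow lines of $L_\lambda$ have the following properties.
\begin{enumerate}
\item They cross $\dd H_v$ and the sides of $H_e$ only inward.
\item Let $e=vu$ be a cusp $1$-cell. In $H_e\cup H_u$, flow lines of sheets $p\prec q$ in $L(e)$ cross the cusp arc only away from the cusp sheets.
\item Let $e=vu$ be a crossing $1$-cell, and call $\{s=-\kappa/\lambda\}\subset H_e$ its {\bf gate}. Flow lines of sheets $p\prec q$ in $L(e)$ cross the gate only toward $v$. Those of the two crossing sheets cross it only toward $u$. The chords $b^e_{pq}$ lie on the $u$ side.
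\item At a swallowtail $v$, flow lines cross $\{x_1=-\varepsilon/4\}\subset H_v$ only toward smaller $x_1$. That side misses $\Sigma$, and contains $o_v$ and the foot of $H_{e_v}$.
\item The two flow lines of $F_{pq}$ descending from $b^e_{pq}$ leave $H_e$ through different feet. The two that converge to $b^e_{pq}$ enter through different sides.
\end{enumerate}
For fixed $\lambda$, these properties and Lemma \ref{lem:chords} survive small perturbations of $L_\lambda$ and the metric, after a small adjustment of the curves involved.
\end{lemma}

\begin{proof}
(1) Let $n$ be the outward unit normal. Since $dg(n)>0$, it suffices to bound $\Delta y(n)/\Delta z$. This is in question only near a point of $\Sigma\cap\dd H_v$, for the two sheets that meet there. For them $\Delta z=|t|^\nu\phi$, with $\nu\in\{1,3/2\}$ and $\phi$ smooth and positive, so
\begin{equation}\label{eq:log}
\Delta y(n)/\Delta z=\nu\,dt(n)/t+d\log\phi\,(n).
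\end{equation}
The circle $\dd H_v$ is orthogonal to $\Sigma$. Hence $dt(n)$ vanishes at $t=0$, and \eqref{eq:log} extends continuously to that point of the circle.

(2) In $H_e\cup H_u$ the cusp arc is orthogonal to the level sets of $g_0$ for both metrics that were patched. So $\nabla g_0$ is tangent to the arc, while $\nabla g_1$ points toward the cusp sheets. Now use $\theta\to dg$.

(3) On the gate, $\lambda\,\theta(\dd_s)=2\kappa+\dd_s\log\Delta z$. For $p\prec q$ in $L(e)$ this exceeds $\kappa$, as $\delta$ is small. For the crossing sheets it equals $-\kappa$, by \eqref{eq:t}. At a chord, $2\lambda|s|=|\dd_s\log\Delta z|<\kappa$.

Statements (4) and (5) hold for $-\nabla g$ by the formulas for $g$, and $F_{pq}\to g$ in $C^2$ on the sets concerned.

Finally, transverse double points of a compact immersed surface are stable, as are the exits in (5). The other statements are strict inequalities on compact curves. Move the circles and gates slightly to keep them orthogonal to the perturbed $\Sigma$. Then \eqref{eq:log} varies continuously with the perturbation, and the inequalities persist.
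\end{proof}

Fix a large $\lambda$ and perturb so that Theorem \ref{thm:Ek} applies. From now on, $(\A,\dd)$ is the flow tree DGA of $L_\lambda$. As a graded algebra it is $\A(\K)$.

\subsection{Local gradings}

Let $\sigma$ be a simplex with apex $v$. Let $N_\sigma$ be the union of the handles of its faces, including $\sigma$ itself, and let $\A_\sigma$ be the subalgebra generated by the chords over $N_\sigma$. The pair $(N_\sigma,\Sigma\cap N_\sigma)$ is obtained from $(H_v,\Sigma\cap H_v)$ by enlarging the disk and prolonging at most one arc. So $\pi^{-1}(N_\sigma)$ has one component for each point of $L$ over $v$. Each component is a disk: a graph, a {\bf fold} (two sheets joined along a cusp edge), or a swallowtail.

On these components choose a $\Z$-valued Maslov potential $\mu$ that vanishes over $o_v$, and grade $\A_\sigma$ by it. Write $[p]$ for the component containing the sheet $p$. Regard a generator with indices $p,q$ as an arrow from $[p]$ to $[q]$. A {\bf path} is a composable word; the empty word is a path from each component to itself. A matrix is {\bf homogeneous of degree $d$} if each $(p,q)$ entry is a sum of paths from $[p]$ to $[q]$ of degree $\mu(p)-\mu(q)+d$.

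This notion is unchanged if $\mu$ is shifted by a constant on a component. Hence homogeneity over a face of $\sigma$ implies homogeneity over $\sigma$, and homogeneous changes of variables respect the global grading. The key fact about $\A_v$ is:
\begin{equation}\label{eq:key}
\parbox{0.85\textwidth}{Every arrow of $\A_v$ has degree $-1$ and joins two distinct components, neither of them a fold. It is determined by its endpoints.}
\end{equation}

\subsection{The trees that we count}

For $\dim\sigma>0$, let $\A_\sigma^{<pq}$ be generated by the $\sigma_{ij}$ and $\sigma'_{ij}$ with $(i,j)<(p,q)$, together with all generators of the faces other than $\sigma$ and $\sigma'$. Call a $1$-cell with apex $v$ {\bf plain} if $v$ is not a swallowtail, or if the $1$-cell is $e_v$.

\begin{proposition}\label{prop:count}
The flow tree differential has the following properties.
\begin{enumerate}
\item[(a)] It preserves $\A_\sigma$, and takes each arrow to a sum of paths with the same endpoints and with degree one less.
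\item[(b)] $\dd A_v=A_v^2$ for every vertex $v$.
\item[(c)] If $\dim\sigma>0$, then $\dd\sigma_{pq}\in\sigma'_{pq}+\A_\sigma^{<pq}$.
\item[(d)] Let $e$ be plain, with apex $v$. If the boundary matrix of $v$ in $e$ has a nonzero $(p,q)$ entry, then that word, $a^v_{pq}$ or $1$, has coefficient $1$ in $\dd b^e_{pq}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Numbers (1)--(5) refer to Lemma \ref{lem:walls}.

(a) By (1), a tree rooted over $N_\sigma$ stays there. Its word is a path because the arcs of its lift are connected. The degree is given by Theorem \ref{thm:Ek}(3).

(b) By (a) and \eqref{eq:key}, only words $a_{pr}a_{rq}$ can occur in $\dd a_{pq}$. The lift of a tree with this word lies on the three graphs $p,r,q$; at a swallowtail this uses (4). So the tree has a single interior vertex, of type $Y_0$. Its first edge descends from a minimum, and is therefore constant. The other two edges are the flow lines of $F_{pr}$ and $F_{rq}$ from that point. By (1) and (4) they do converge to $a_{pr}$ and $a_{rq}$. There is thus exactly one such tree.

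(c) Take a rigid tree rooted at $\sigma_{pq}$ with a leaf at $\sigma_{ij}$ or $\sigma'_{ij}$, and let $\gamma$ be the route from the root to that leaf. By (1), $\gamma$ stays in $H_\sigma\cup H_{\sigma'}$. We claim that every interior vertex on $\gamma$ is a $Y_0$-vertex whose three sheets form a chain in $L(\sigma)$.

If $\sigma$ is a triangle or a regular $1$-cell, the two handles miss $\Sigma$ and the claim is clear. If $\sigma$ is a cusp $1$-cell, then $\gamma$ starts on the side without the cusp sheets and stays there by (2).

Suppose $\sigma=vu$ is a crossing $1$-cell. No cusp lies over the two handles, so the claim can fail only if an edge carrying the two crossing sheets starts on $\gamma$. Such an edge has no way to finish over these handles: no sheet lies between its two sheets, and they have no chord or cusp there. So it is not part of $\gamma$. It follows from (3) that $\gamma$ stays on the $u$ side of the gate, since otherwise it could not return to its leaf. But then the edge in question starts on the $u$ side, and by (1) and (3) it cannot leave the two handles. This proves the claim.

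Thus $(i,j)<(p,q)$ unless $\gamma$ has no interior vertex. In that case the tree is a flow line of $F_{pq}$ from $\sigma_{pq}$ to $\sigma'_{pq}$. There is exactly one of these, by (5). Indeed, by (1) a flow line of $F_{pq}$ that enters a $0$-handle converges to the minimum there, and one that comes out of a $2$-handle starts at the maximum there.

(d) A tree from $b^e_{pq}$ with word $a^v_{pq}$ has its lift on the two graphs $p$ and $q$; for $e=e_v$ this uses (4). It is therefore a flow line of $F_{pq}$, and there is exactly one, as above.

If $(p,q)$ is a cusp pair at $v$, a tree with empty word has its lift on the fold $[p]$. By Theorem \ref{thm:Ek}(2) it has no interior vertex. One flow line from $b^e_{pq}$ converges to a chord over the free face. The other is trapped in $H_v$, where the fold has no chord, so it ends on the cusp edge. Again there is exactly one tree.
\end{proof}

\section{Identification of the differentials}\label{sec:id}

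\begin{theorem}\label{thm:id}
For any labels at the swallowtails, $(\A,\dd)$ is tame isomorphic to the cellular DGA $\A(\K)$. Here $1$-cells are oriented away from their apexes, and the initial and terminal corners of a triangle $vuw$ are the ends of the side $vw$.
\end{theorem}

The proof uses only Proposition \ref{prop:count} and $\dd^2=0$. Equation \eqref{eq:A} already holds. We change variables first on the $1$-cells, then on the $2$-cells, and last around the swallowtails. By part (a), the maps $\rho$ and $h$ of Lemma \ref{lem:exp} take paths to sums of paths with the same endpoints, and have degrees $0$ and $1$. Hence all matrices constructed below are homogeneous.

\subsection{$1$-cells}

Let $e$ have apex $v$ and free face $e'$. By Proposition \ref{prop:count}(c), $\A_v\subset\A_e$ is an expansion. Let $\rho$ be its retraction, and put
\[
M_e=\rho(A_{e'}),
\]
a complex over $\A_v$. Apply Lemma \ref{lem:solve} to $Z=A_{e'}+M_e$, which is $DI$ for $I:M_e\to A_{e'}$. Take the resulting matrix $X$ as the new $B_e$. Then
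\begin{equation}\label{eq:edge}
Y_e:M_e\to A_{e'}\quad\text{is closed.}
\end{equation}
This change of variables preserves parts (a)--(c) of Proposition \ref{prop:count}.

\begin{lemma}\label{lem:plain}
If $e$ is plain, then $M_e$ is the boundary matrix of $v$ in $e$.
\end{lemma}

\begin{proof}
Work in the original variables. Since $\rho(\dd b^e_{pq})=0$, the entry $(M_e)_{pq}$ is the sum of $\rho(W)$ over the words $W\neq a^{e'}_{pq}$ in $\dd b^e_{pq}$. The map $\rho$ kills every letter $b$. By \eqref{eq:key} it also kills every arrow between a fold and another component. So if $\rho(W)\ne0$, then $W$ is a path of letters $a$ that either avoids the folds or stays on one fold.

As $e$ is plain, each component other than a fold contains one sheet of $L(e)$, and $\mu=0$ on that sheet. In the first case, therefore, $W$ and each of its letters have degree $-1$, and $W=a^v_{pq}$. In the second case $(p,q)$ is a cusp pair. The only available letter is $a^{e'}_{pq}$, which is excluded by (c), so $W=1$. Part (d) finishes the proof.
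\end{proof}

\subsection{$2$-cells}

Let $\sigma=vuw$. If $vu$ is a cusp $1$-cell whose cusp pair $(p,q)$ lies over $\sigma$, extend $Y_{vu}$ by the identity and $M_{vu}$ by $E_{pq}$. The vertex $u$ is not a swallowtail, so Lemma \ref{lem:plain} applies to $uw$. Hence $Y_{uw}Y_{vu}:M_{vu}\to A_w$ is closed.

The algebra $\A_\sigma$ is built from $\A_v$ by three expansions, which adjoin in turn
\[
(A_u,B_{vu}),\qquad (A_w,B_{uw}),\qquad (B_{vw},C_\sigma).
\]
The composite retraction $\rho$ takes $Y_{uw}Y_{vu}$ to $I$, and therefore takes $A_w$ to $M_{vu}$. Thus
\[
G_\sigma:=\rho(Y_{vw}):M_{vw}\to M_{vu}
\]
is closed, unipotent, and homogeneous of degree $0$ over $\A_v$. The matrix $Y_{vw}+Y_{uw}Y_{vu}G_\sigma$ is closed, triangular and killed by $\rho$. Lemma \ref{lem:solve} gives a new $C_\sigma:M_{vw}\to A_w$ with
\begin{equation}\label{eq:face}
DC_\sigma=Y_{vw}+Y_{uw}Y_{vu}G_\sigma .
\end{equation}

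\begin{lemma}\label{lem:G}
We have $G_\sigma=I$, unless $v$ is a swallowtail and $\sigma$ lies in its swallowtail region. In that case, for an upward swallowtail,
\begin{equation}\label{eq:G}
G_\sigma=I+\beta E_{lm}+\sum_{i\prec k}\beta_i\,a_{i*}E_{ik}\qquad\text{with }\beta,\beta_i\in\Z/2 .
\end{equation}
\end{lemma}

\begin{proof}
For $p\prec q$, the $(p,q)$ entry is a sum of paths in $\A_v$ of degree $\mu(p)-\mu(q)$. We apply \eqref{eq:key}. If $[p]=[q]$, the path must be empty, so $\mu(p)=\mu(q)$. This happens only for $(l,m)$. If $[p]\ne[q]$, neither component is a fold and the degree is negative. Off the folds, $\mu$ vanishes on every sheet except $k$, where it is $1$. So $q=k$ and the path is $a_{p*}$.
\end{proof}

Equations \eqref{eq:edge} and \eqref{eq:face} now agree with \eqref{eq:B} and \eqref{eq:C} for every simplex whose apex is not a swallowtail.

\subsection{Swallowtail points}

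Let $v$ be an upward swallowtail. The matrices \eqref{eq:G} form an abelian group of involutions. The downward case therefore follows by the symmetry of Section \ref{ssec:sw}.

\medskip\noindent{\bf Step 1.} {\it Outside the swallowtail region.}
Here $G_\sigma=I$, so the two $1$-cells of $\sigma$ at $v$ have the same complex. We know that $M_{e_v}=A_v$ by Lemma \ref{lem:plain}. Hence $M_e=A_v$ for all these $1$-cells, including the two cusp $1$-cells. Extended to the adjacent triangle inside the region, the complex of a cusp $1$-cell is $\widehat A$.

\medskip\noindent{\bf Step 2.} {\it Moving toward the crossing arc.}
Let $e$ be a $1$-cell at $v$ inside the region, and let $Q$ have the form \eqref{eq:G}, with $\beta=0$ if $e$ is the crossing $1$-cell. Replace $Y_e$ by $Y_eQ$, and replace $C_\sigma$ by $C_\sigma Q$ in each triangle with free face $e$. This is a change of variables. It preserves \eqref{eq:edge} and \eqref{eq:face} once $M_e$ is replaced by $Q^{-1}(M_eQ+\dd Q)$ and both adjacent $G_\sigma$ are multiplied by $Q$.

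In each half, do this to the regular $1$-cells in order, starting next to the cusp arc. We can make $G_\sigma=I$ in every triangle except the one that borders the crossing $1$-cell. Then $M_e=\widehat A$ for all these regular $1$-cells. Let $M$ be the complex of the crossing $1$-cell. Each half has one remaining matrix $G$ of the form \eqref{eq:G}, and
\begin{equation}\label{eq:last}
\dd G=MG+G\widehat A .
\end{equation}

\medskip\noindent{\bf Step 3.} {\it The last two triangles.}
The $(k,l)$ entry of \eqref{eq:last} gives $M_{kl}=1$, and then the $(k,m)$ entry gives $\beta=M_{km}$. This holds on both halves, which exchange the names $l$ and $m$. So $M_{km}=1$ too, and $\beta=1$ on both halves.

On the half labeled $\sT$, the matrix $Q=G\sT$ therefore has no $(l,m)$ entry, and we may apply the change of Step 2 to the crossing $1$-cell. Afterwards $G=\sT$ on that half, and \eqref{eq:last} gives $M=\sT\widehat A\sT=A^\times$.

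On the half labeled $\sS$ we still have $\beta=1$. There $A^\times_{il}=a_{i*}$ and $\widehat A_{il}=0$ for $i\prec k$, so the $(i,l)$ entry of \eqref{eq:last} reads
\[
0=a_{i*}+\beta_i\,a_{i*}.
\]
Thus every $\beta_i=1$, and $G=\sS$.

Each $M_e$ is now the boundary matrix of Section \ref{ssec:sw}. The factor $G_\sigma$ in \eqref{eq:face} is $\sS=\sS^{-1}$ or $\sT=\sT^{-1}$ at the two labeled corners, and is $I$ elsewhere. These are the cellular formulas. Only simplices with apex $v$ were altered, so different swallowtails do not interfere. This proves Theorem \ref{thm:id}. \qed

\begin{proof}[Proof of Theorem \ref{thm:main}]
For any $\E$ and any auxiliary choices, $\A(\E)$ is equivalent to $\A(\K)$ by Proposition \ref{prop:sub}. By Theorem \ref{thm:id}, this is tame isomorphic to the flow tree DGA of the perturbed $L_\lambda$, which is equivalent to its LCH DGA by Theorem \ref{thm:Ek}. Finally, $L_\lambda$ is Legendrian isotopic to $L$, and the stable tame isomorphism type of the LCH DGA is a Legendrian isotopy invariant \cite{EES}. This gives both assertions.
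\end{proof}

\end{document}
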